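\RequirePackage{fix-cm}
\documentclass[smallextended]{svjour3}
\usepackage{amsmath,amssymb,braket}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\nb}{\bar n}
\begin{document}

\title{A universal thermal quantum classifier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A thermal classifier receives its data as the temperatures of $N$ reservoirs and answers with the steady state temperature of one of its transitions. A single qubit returns a weighted mean, and the known universal schemes join many nonlinear units through auxiliary finite reservoirs. We show that one finite quantum system, obeying a linear Lindblad equation and coupled to the input reservoirs alone, is already universal: a continuous response can be approximated uniformly if and only if it respects the zeroth law. We also determine the number of levels needed, up to logarithmic factors. For targets of smoothness $s$ and error $\varepsilon$, the worst case requires $\varepsilon^{-N/(2s)}$ levels if the system obeys a rate equation. If coherence between degenerate levels is allowed and $s>N/2$, it requires $\varepsilon^{-N/(4s)}$ levels. For arbitrary labellings of binary inputs the two numbers are $2^{N/2}$ and $2^{N/4}$, up to powers of $N$. Coherence sustained by heat flow therefore gives a quadratic saving in dimension, and this saving is optimal. All results are analytical. They concern dimension and do not bound the relaxation time.
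\end{abstract}

\section{Introduction}

An artificial neuron compares a weighted sum of its inputs with a threshold~\cite{MP}, and harder decisions are usually reached by connecting many neurons. Computation with heat has followed the same route. Korkmaz, T\"urkpen\c{c}e, Ak{\i}nc{\i} and \c{S}eker~\cite{Korkmaz} proposed a qubit coupled to several thermal reservoirs as a perceptron. They derived its steady state, found that for equal couplings and high temperatures its temperature is close to the mean of the inputs, and illustrated linear separation numerically.

The thermodynamic neuron of Lipka-Bartosik, Perarnau-Llobet and Brunner~\cite{Neuron} uses virtual temperatures~\cite{Virtual} to obtain weights of either sign. With at least one qubit per input, reference baths and a finite output reservoir, it implements every linearly separable Boolean function. Other functions are obtained from networks of neurons~\cite{Neuron,Suderman}. More recently, networks of finite reservoirs joined by channels with negative differential conductance were proved to approximate every continuous function~\cite{Networks}. That theorem rests on the nonlinear dynamics of the hidden reservoirs, and it asserts the existence of a network without bounding its size.

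For a single system with a linear master equation, the known general results are mostly limitations. Floyd et al.~\cite{Floyd} studied the steady states of Markov jump processes as classifiers. They showed that an input must act on several transitions to produce a non-monotonic response, and they bounded the Vapnik--Chervonenkis dimension from above. Thermodynamic bounds are also known for the number of attainable tasks~\cite{Aslyamov} and for the classification error~\cite{Hasegawa}. Hilbert space dimension has been studied as a resource for refrigerators and engines~\cite{Silva}. To our knowledge, three questions have remained open: which functions of the reservoir temperatures one finite system can compute, how many levels it needs, and whether quantum coherence helps.

Here we answer these questions for the master equation of~\cite{Korkmaz}, with the qubit replaced by a $d$-level system. We add no reference bath, finite reservoir or source of work. The only obstruction is that a system surrounded by reservoirs of one temperature must take that temperature. We give upper and lower bounds on $d$ with matching exponents, both with and without coherence. For binary data and for sufficiently smooth targets, coherence halves the exponent.

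Several of our tools come from other fields. The cascades of Section~\ref{SecCascade} are a variant of algebraic and quantum branching programs~\cite{Nisan,AMP}. Storing the steps of a computation in a steady state is familiar from engineered dissipation~\cite{VWC}. Universal approximation by ratios of positive exponential sums, raised to a power, is due to Calafiore, Gaubert and Possieri~\cite{Calafiore}. Splitting an index into two halves to save a square root is classical~\cite{Lupanov,PS}. A quadratic quantum saving in dimension is known in one-way communication with unbounded error~\cite{Iwama}. Our lower bounds follow the sign counting method~\cite{Warren,GJ,Yarotsky}. The new steps are the realization of cascades by thermal transitions that are driven only by the data, and the approximation schemes that reach the optimal exponents.

\section{Framework and system dynamics}\label{SecFrame}

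We set $\hbar=k_B=1$. The input is the vector of inverse temperatures
\[
\beta=(\beta_1,\ldots,\beta_N)\in B=[\beta_-,\beta_+]^N,\qquad N\geq2,\quad 0<\beta_-<\beta_+<\infty .
\]
A system with $d$ levels and Hamiltonian $H$ is weakly coupled to the reservoirs and evolves according to~\cite{Davies,BP}
\begin{equation}\label{Master}
\dot\varrho=\mathcal L_\beta[\varrho]=-i[H+V,\varrho]+\sum_k\Gamma_k\Big[(\nb_{i_k}(\omega_k)+1)\mathcal D[L_k]\varrho+\nb_{i_k}(\omega_k)\mathcal D[L_k^\dagger]\varrho\Big],
\end{equation}
where
\[
\mathcal D[L]\varrho=L\varrho L^\dagger-\tfrac12\{L^\dagger L,\varrho\},\qquad \nb_i(\omega)=\frac1{e^{\beta_i\omega}-1}.
\]
The sum is finite. The jump operator $L_k$ lowers the energy by $\omega_k>0$, that is, $[H,L_k]=-\omega_kL_k$. It couples with rate $\Gamma_k$ to its own set of modes of reservoir $i_k$. The Hermitian operator $V$ is an optional internal interaction with $[H,V]=0$. Our lower bounds allow it, and our constructions have $V=0$. Lamb shifts are omitted, as in~\cite{Korkmaz}, so the input enters only through the excitation numbers $\nb_i$.

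Two eigenstates $\ket g$ and $\ket e$ of $H$, separated by a prescribed gap $\omega_S>0$, form the output. We call the system a \emph{classifier} if, for every $\beta\in B$, the kernel of $\mathcal L_\beta$ is one-dimensional and the steady state populations $p_g,p_e$ are positive. Its \emph{response} is the inverse virtual temperature
\begin{equation}\label{Response}
\beta_S(\beta)=\frac1{\omega_S}\ln\frac{p_g}{p_e}.
\end{equation}
Its binary decision is the sign of $\beta_S-\beta_*$, for a fixed threshold $\beta_*\in(\beta_-,\beta_+)$.

A classifier is \emph{incoherent} if, in some eigenbasis of $H$ containing $\ket g$ and $\ket e$, the operator $V$ is diagonal and each $L_k$ is a multiple of some $\ket a\bra b$. The populations then obey a classical rate equation. This is always the case when the levels and the Bohr frequencies are non-degenerate.

If all $\beta_i$ equal $b$, the Gibbs state $e^{-bH}/\Tr e^{-bH}$ is stationary. Every response $f=\beta_S$ therefore obeys the zeroth law,
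\begin{equation}\label{Zeroth}
f(b,\ldots,b)=b\qquad\text{for all }b\in[\beta_-,\beta_+].
\end{equation}
We call the points $(b,\ldots,b)$ equilibrium inputs.

\section{The quantum classifier}

For $d=2$, the steady state found in~\cite{Korkmaz} can be written as
\[
\frac1{e^{\beta_S\omega_S}-1}=\frac{\sum_i\Gamma_i\nb_i(\omega_S)}{\sum_i\Gamma_i}.
\]
This response is monotonic in each input, and its decision boundary is a hyperplane in the variables $\nb_i(\omega_S)$. With more levels, every restriction except (\ref{Zeroth}) disappears.

\begin{theorem}\label{ThmUniv}
A continuous function $f:B\to\mathbb R$ is a uniform limit of responses of classifiers if and only if it satisfies (\ref{Zeroth}). Incoherent classifiers suffice.
\end{theorem}

By the Tietze extension theorem, any continuous function on a compact set of non-equilibrium inputs can thus be approximated. In particular, any two disjoint compact sets of such inputs can be separated with any prescribed margin. The output need not be a weakly populated pair of levels: in all our constructions $p_g+p_e$ can be made as close to $1$ as desired.

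\subsection{Analytical results}

We now count the levels. For $s>0$ put $r=\lceil s\rceil-1$. The norm $\|\cdot\|_{C^s}$ bounds all derivatives up to order $r$, together with the H\"older constants of exponent $s-r$ of the derivatives of order $r$. Fix $A>0$, and let $\mathcal F_s$ be the set of functions on $B$ that satisfy (\ref{Zeroth}) and $\|f-\beta_1\|_{C^s}\leq A$.

Let $d_{\rm q}(\varepsilon)$ be the least $d$ such that every $f\in\mathcal F_s$ is uniformly within $\varepsilon$ of the response of some classifier with at most $d$ levels. Define $d_{\rm inc}(\varepsilon)$ in the same way with incoherent classifiers.

\begin{theorem}\label{ThmSmooth}
There are $c,C>0$, depending only on $N,s,A,\beta_\pm$ and $\omega_S$, such that for all sufficiently small $\varepsilon$
\begin{align}
\frac{c\,\varepsilon^{-N/(2s)}}{[\ln(1/\varepsilon)]^{1/2}}&\leq d_{\rm inc}(\varepsilon)\leq C\varepsilon^{-N/(2s)},\label{SmoothInc}\\
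\frac{c\,\varepsilon^{-N/(4s)}}{[\ln(1/\varepsilon)]^{1/4}}&\leq d_{\rm q}(\varepsilon)\leq C\varepsilon^{-N/(4s)}\ln^2(1/\varepsilon).\label{SmoothQ}
\end{align}
The upper bound in (\ref{SmoothQ}) is for $s>N/2$. The other three bounds hold for all $s>0$.
\end{theorem}

For example, take two reservoirs and targets with bounded second derivatives. Up to logarithms, a rate equation needs $\varepsilon^{-1/2}$ levels, whereas a coherent system reaches the same accuracy with $\varepsilon^{-1/4}$.

Next let the data be binary, $\beta\in\{\beta_-,\beta_+\}^N$. A labelling assigns $y(\beta)=\pm1$ to each of the $2^N-2$ non-equilibrium inputs. A classifier realizes it if $y(\beta)(\beta_S-\beta_*)>0$ at all of them. Let $b_{\rm q}(N)$ be the least $d$ such that every labelling is realized with at most $d$ levels, and let $b_{\rm inc}(N)$ be its incoherent counterpart.

\begin{theorem}\label{ThmBool}
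There are absolute constants $c,C>0$ such that
\[
\frac{c\,2^{N/2}}{N}\leq b_{\rm inc}(N)\leq CN2^{N/2},\qquad
\frac{c\,2^{N/4}}{\sqrt N}\leq b_{\rm q}(N)\leq CN^22^{N/4}.
\]
\end{theorem}

Adding two reservoirs held at $\beta_-$ and $\beta_+$ frees the labels of the equilibrium inputs and changes only $C$. Every Boolean function of $N$ bits can therefore be computed in dimension $O(N^22^{N/4})$. For comparison, a machine with one qubit per input has dimension at least $2^N$.

The two constructions behind Theorem~\ref{ThmBool} differ in their margins. The incoherent one attains any prescribed margin, while the coherent one has a margin of order $2^{-N/2}/\omega_S$. Theorem~\ref{ThmSmooth} has no such asymmetry, since it compares the two kinds of system at equal accuracy.

The lower bounds are derived in Appendix~\ref{AppLower}. For the upper bounds, we first write the desired ratio $p_e/p_g$ as a quotient of two quantities produced by sequences of completely positive (CP) maps. We then build a thermal machine that has this quotient as its steady state ratio.

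\subsection{Cascade model for the steady state response}\label{SecCascade}

A \emph{cascade} is a finite set of nodes arranged in at least two layers. Each node $v$ carries a finite-dimensional Hilbert space $\mathcal H_v$ and an exponent $a_v\in\mathbb R^N$. The first and the last layer each consist of one node of dimension one. For $u$ in the layer preceding $v$ there is a CP map $\Phi_{vu}$ from operators on $\mathcal H_u$ to operators on $\mathcal H_v$. It is independent of $\beta$, need not preserve the trace, and may be zero. Put $Y_v=e^{-a_v\cdot\beta}$ at the first node and
\begin{equation}\label{Cascade}
Y_v=e^{-a_v\cdot\beta}\sum_u\Phi_{vu}[Y_u]
\end{equation}
at the others.

The \emph{value} $P(\beta)$ of the cascade is the number $Y_v$ at the last node. It is a sum over paths of exponentials with non-negative coefficients, so it is either zero or positive everywhere. We only use cascades of positive value, and denote a cascade by its value. Its \emph{size} is $\sum_v\dim\mathcal H_v$. It is \emph{scalar} if every node has dimension one.

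Three rules follow from the definition.
\begin{itemize}
\item[(R1)] A cascade can be lengthened by trivial nodes without changing its value. Connecting two cascades in series multiplies their values. Connecting them in parallel, after equalizing their lengths, adds their values. For sizes $D_1$ and $D_2$, the result has size at most $2(D_1+D_2)+2$.
\item[(R2)] For finite $S,S'\subset\mathbb R^N$ and $c_{aa'}\geq0$, the sum $\sum_{a\in S,a'\in S'}c_{aa'}e^{-(a+a')\cdot\beta}$ is a scalar cascade of size $|S|+|S'|+2$. Its two inner layers are $S$ and $S'$, and the $c_{aa'}$ are the maps between them.
\item[(R3)] A scalar cascade of size $D$, tensored with the identity map on an $m$-dimensional register, multiplies the operator in the register by its value and has size $mD$.
\end{itemize}

The next two lemmas are proved in Appendix~\ref{AppInc} for scalar cascades and in Appendix~\ref{AppCoh} for general ones.

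\begin{lemma}\label{LemSmooth}
Every positive continuous function on $B$ is a uniform limit of quotients of scalar cascades. Suppose further that $\|R\|_{C^s}\leq A'$, $R\geq1/A'$ and $0<\varepsilon\leq1/2$. Then $|P/Q-R|\leq\varepsilon$ on $B$ can be achieved
\begin{itemize}
\item[(i)] by scalar cascades of size at most $C\varepsilon^{-N/(2s)}$;
\item[(ii)] if $s>N/2$, by cascades of size at most $C\varepsilon^{-N/(4s)}\ln^2(1/\varepsilon)$.
\end{itemize}
Here $C$ depends only on $N,s,A'$ and $\beta_\pm$.
\end{lemma}

\begin{lemma}\label{LemBool}
On $\{\beta_-,\beta_+\}^N$, with an absolute constant $C$:
\begin{itemize}
\item[(i)] every positive function is a limit of quotients of scalar cascades of size at most $C2^{N/2}$;
\item[(ii)] for every function $y$ with values $\pm1$, there are cascades of size at most $CN2^{N/4}$ with $|P/Q-2^{N/2+1}+y|\leq1/2$.
\end{itemize}
\end{lemma}

The exponents have a simple origin. By (R2), two layers of $m$ nodes store $m^2$ coefficients. In the coherent construction, each coefficient is stored in the interference between two transitions. It is then labelled by four levels, so two registers of dimension $m$ store of order $m^4$ coefficients.

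\subsection{Physical model}\label{SecPhys}

A cascade runs in one direction, but every thermal transition in (\ref{Master}) comes with its reverse. The only resource that can fix a direction is the difference between the input temperatures, which may be small and of either sign. The following result shows that this resource is enough.

\begin{proposition}\label{PropMachine}
Let $P,Q$ be cascades of size at most $D$, let $\varphi=\omega_S^{-1}\ln(Q/P)$, and let $\delta>0$. There is a classifier with at most $3(N+1)D+8N$ levels such that, on $B$,
\begin{itemize}
\item[(a)] $\beta_S$ is within $\delta$ of the interval with end points $\beta_1$ and $\varphi(\beta)$;
\item[(b)] $|\beta_S-\varphi|\leq\delta$ whenever $\max_i|\beta_i-\beta_1|\geq\delta$;
\item[(c)] $p_g+p_e\geq1-\delta$.
\end{itemize}
If $P$ and $Q$ are scalar, the classifier is incoherent.
\end{proposition}

The number of levels does not depend on $\delta$. We describe the machine here and solve it in Appendix~\ref{AppSteady}.

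First lengthen the shorter cascade, so that both have layers $0,\ldots,\ell$ and their total size is at most $3D$. Take two \emph{hub} levels $\ket0$ and $\ket1$ with energies $0$ and $\omega_S$. A block built from $P$ belongs to hub $0$ and carries population to hub $1$. A block built from $Q$ belongs to hub $1$ and carries population back. Energies in a block are measured from its own hub.

For each node $v$, the block contains $N+1$ copies $(v,0),\ldots,(v,N)$ of $\mathcal H_v$. All states of the copy $(v,i)$ have energy
\begin{equation}\label{Energies}
E_{v,i}=(i+1)\Omega+a_{v,1}+\cdots+a_{v,i}.
\end{equation}
Copy $0$ of the first node is the \emph{entrance}, and copy $N$ of the last node is the \emph{exit}.

Each hub also feeds two three-level heat pumps~\cite{SSD} for every $i=2,\ldots,N$. Their levels are $x_i^+$ and $x_i^-$ at energy $2\Omega$, $y_i^+$ at $\Lambda+2\Omega$, and $y_i^-$ at $\Lambda$, again measured from the hub. The output levels $\ket g$ and $\ket e$ lie $\Omega'$ below $\ket0$ and $\ket1$, respectively. Table~\ref{Links} lists all the couplings. Their gaps are positive when $\Omega$ is large, $\Lambda>2\Omega$ and $\Omega'>0$.

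\begin{table}
\caption{Couplings of the machine. A jump operator is $\ket{\rm lower}\bra{\rm upper}$ unless stated otherwise.}\label{Links}
\centering
\begin{tabular}{llcc}
\hline
Upper & Lower & Reservoir & Rate\\
\hline
$\ket1$ & $\ket0$ & $1$ & $1$\\
each basis state of each copy & its own hub & $1$ & $1$\\
$(v,i)$ & $(v,i-1)$, by the identity on $\mathcal H_v$ & $i$ & $\eta$\\
$(u,N)$ & $(v,0)$, by each Kraus operator of $\Phi_{vu}$ & $1$ & $\eta$\\
exit & the other hub & $1$ & $\eta$\\
$x_i^\pm$ & entrance & $1$ & $\eta$\\
$y_i^+$ & its own hub & $1$ & $K$\\
$y_i^+$ & $x_i^+$ & $i$ & $K$\\
$y_i^-$ & its own hub & $i$ & $K$\\
$y_i^-$ & $x_i^-$ & $1$ & $K$\\
$\ket0$ & $\ket g$ & $1$ & $1$\\
$\ket1$ & $\ket e$ & $1$ & $1$\\
\hline
\end{tabular}
\end{table}

Climbing through the copies of $v$ produces the factor $e^{-a_v\cdot\beta}$ of (\ref{Cascade}). Backward steps are of higher order in the small rate $\eta$. Away from equilibrium, at least one pump strongly populates each entrance, and the two blocks determine the output. At equilibrium the pumps give no gain, and the direct link between the hubs determines it.

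The upper bounds now follow. Let $f$ be continuous and satisfy (\ref{Zeroth}). Lemma~\ref{LemSmooth}, applied to $R=e^{-\omega_Sf}$ with accuracy $c\varepsilon$, gives $|\varphi-f|\leq\varepsilon/2$. By (\ref{Zeroth}) and uniform continuity, there is a $\delta\leq\varepsilon/2$ such that $|\beta_1-f|\leq\varepsilon/2$ whenever $\max_i|\beta_i-\beta_1|<\delta$. Using (a) in that region and (b) elsewhere, we get $|\beta_S-f|\leq\varepsilon$ on $B$. Since (\ref{Zeroth}) is preserved by uniform limits, this proves Theorem~\ref{ThmUniv}. One constant $A'$ serves for all $f\in\mathcal F_s$, which gives the upper bounds of Theorem~\ref{ThmSmooth}.

For Theorem~\ref{ThmBool}, extend $y$ arbitrarily to the equilibrium inputs. In the incoherent case, apply Lemma~\ref{LemBool}(i) to $e^{-\omega_S(\beta_*+\mu y)}$ with any $\mu>0$. In the coherent case, use Lemma~\ref{LemBool}(ii) and multiply $P$ by $2^{-N/2-1}e^{-\omega_S\beta_*}$. In both cases $\varphi-\beta_*$ has the sign of $y$, and (b) with small $\delta$ completes the proof.

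The steady state of this machine commutes with $H$. Multiplying all rates by a common factor thus leaves it unchanged, and the weak coupling condition can always be met. The construction does use large gaps and widely separated rates, and we claim no bound on its relaxation time. The coherent machine may also have of order $d^4$ jump operators, so its saving is in levels and not in adjustable couplings.

\section{Conclusions}

A single finite system in contact with thermal reservoirs can approximate every continuous function of their temperatures that the zeroth law permits. Hidden reservoirs and nonlinear dynamics are unnecessary, and the data themselves supply the free energy. We have found the optimal exponent for the number of levels of incoherent systems at every smoothness. We have also found it for general systems, for binary data and for smoothness $s>N/2$. In these cases coherence reduces the required dimension to its square root, up to lower order factors.

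The logarithmic gaps in Theorem~\ref{ThmSmooth} and the coherent exponent for $s\leq N/2$ remain open. It is also open whether the saving survives a limit on the relaxation time or, for binary data, a margin independent of $N$.

\appendix

\section{The steady state temperature}\label{AppSteady}

We prove Proposition~\ref{PropMachine}. There are at most $3(N+1)D$ levels in the blocks, $8(N-1)$ in the pumps, and four others. Scalar cascades give an incoherent machine. We leave out $\ket g$ and $\ket e$ until the last step.

\paragraph{Uniqueness.}
Spohn's theorem~\cite{Spohn} states that a finite-dimensional Lindblad evolution relaxes to a unique state if its jump operators span a self-adjoint set with trivial commutant. The rank-one operators of rates $1$ and $K$ in Table~\ref{Links}, with their adjoints, connect all basis states, so the theorem applies. Call each copy, and each remaining level, a sector. Every jump operator maps one sector into one sector, and $H$ is scalar on each sector. The evolution therefore preserves the states that are block diagonal over the sectors, and the steady state is of this form.

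\paragraph{The blocks.}
Let $p_0,p_1$ be the hub populations, and let $\sigma_t$ be the total population of the levels $x_i^\pm$ of hub $t$. Let $X=(X_{v,i})$ be the part of the steady state in the block of hub $0$. Its stationarity equation is
\begin{equation}\label{Block}
(\gamma-\eta\mathcal M)X=p_0\nu+\eta\,\nb_1(\omega_{\rm ex})\,p_1\mathbf 1_{\rm ex}+\eta\,(\nb_1(\Omega)+1)\,\sigma_0\mathbf 1_{\rm en}.
\end{equation}
Here $\gamma$ multiplies $X_{v,i}$ by $\nb_1(E_{v,i})+1$, and $\nu_{v,i}=\nb_1(E_{v,i})I$. The vectors $\mathbf 1_{\rm en}$ and $\mathbf 1_{\rm ex}$ equal one at the entrance and at the exit, respectively, and vanish elsewhere. The gap of the exit link is $\omega_{\rm ex}$. The linear map $\mathcal M$ contains the transfers between copies and all losses through links of rate $\eta$. It is continuous in $\beta$ and independent of $\eta$, $\Lambda$ and $K$.

Give the copy $(v,i)$ of a node in layer $l$ the depth $(N+1)l+i$. The entrance has depth $0$, the exit has depth $m=(N+1)\ell+N$, and $\mathcal M$ changes the depth by at most one. For fixed $\Omega$ and small $\eta$,
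\[
(\gamma-\eta\mathcal M)^{-1}=\sum_{j\geq0}\eta^j(\gamma^{-1}\mathcal M)^j\gamma^{-1}
\]
converges uniformly on $B$. Terms with $j<m$ do not connect the entrance to the exit, and the term $j=m$ does so only by forward steps. The net current from this block to hub $1$ is therefore
\begin{align}
J_0&=\eta\big[(\nb_1(\omega_{\rm ex})+1)X_{\rm ex}-\nb_1(\omega_{\rm ex})p_1\big]\nonumber\\
&=O(\eta)p_0+O(\eta)p_1+\eta^{m+2}\big(P_\Omega+O(\eta)\big)\sigma_0.\label{Current}
\end{align}
The coefficients written $O(\eta)$ are independent of $\Lambda$ and $K$, and are bounded by $C(\Omega)\eta$ on $B$.

The function $P_\Omega$ is the sum over paths that defines $P$, with two changes. Each factor $e^{-a_v\cdot\beta}$ is replaced by $\prod_i\nb_i(\Omega+a_{v,i})$. Each path also acquires a fixed number of factors $(\nb_1+1)^{\pm1}$, at gaps that diverge with $\Omega$. All paths have non-negative weight and $\ell+1$ nodes. Hence, uniformly on $B$,
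\begin{equation}\label{POmega}
P_\Omega=e^{-(\ell+1)\Omega\sum_i\beta_i}\,P\,(1+o(1))\qquad(\Omega\to\infty).
\end{equation}
The same formulas hold for the current $J_1$ from the other block to hub $0$, with $Q_\Omega$ and $\sigma_1$. The prefactor in (\ref{POmega}) is the same for both blocks.

Write $\nb=\nb_1(\omega_S)$. No net population leaves the set formed by hub $0$, its block and its pumps, so $\nb p_0+J_0=(\nb+1)p_1+J_1$. By (\ref{Current}), this reads
\begin{equation}\label{Balance}
u_0p_0+\eta^{m+2}w_0\sigma_0=u_1p_1+\eta^{m+2}w_1\sigma_1,
\end{equation}
where $u_0,u_1,w_0,w_1$ differ by $O(\eta)$ from $\nb,\ \nb+1,\ P_\Omega,\ Q_\Omega$, respectively. They are positive on $B$ for small $\eta$, and independent of $\Lambda$ and $K$.

\paragraph{The pumps.}
Fix $\Omega$, $\eta$ and $\Lambda$. In each pump the same net current passes through both links of rate $K$ and through the link to the entrance. The last of these currents is bounded independently of $K$. The two fast links thus satisfy detailed balance up to $O(1/K)$, and $x_i^\pm$ has population $e^{-2\Omega\beta_1}e^{\pm\Lambda(\beta_i-\beta_1)}p_t+O(1/K)$. Summing,
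\begin{equation}\label{Gain}
\sigma_t=Zp_t+O(1/K),\qquad Z=2e^{-2\Omega\beta_1}\sum_{i=2}^N\cosh\Lambda(\beta_i-\beta_1).
\end{equation}
These relations and (\ref{Block}) bound every population by $C(p_0+p_1+1/K)$, with $C$ independent of $K$ and $\beta$. By normalization, $p_0+p_1$ is bounded below for large $K$. Inserting (\ref{Gain}) into (\ref{Balance}) then shows that $p_0$ and $p_1$ are each bounded below, and that uniformly on $B$
\begin{equation}\label{Mediant}
\lim_{K\to\infty}\frac{p_0}{p_1}=\frac{u_1+\eta^{m+2}Zw_1}{u_0+\eta^{m+2}Zw_0}.
\end{equation}
The right side always lies between $u_1/u_0$ and $w_1/w_0$.

\paragraph{Choice of parameters.}
Call two positive numbers close if their logarithms differ by at most $\omega_S\delta/4$. We choose the parameters in the following order.
\begin{enumerate}
\item By (\ref{POmega}), take $\Omega$ so large that $Q_\Omega/P_\Omega$ is close to $Q/P$ on $B$.
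\item Take $\eta$ so small that $w_1/w_0$ is close to $Q_\Omega/P_\Omega$, and $u_1/u_0$ is close to $(\nb+1)/\nb=e^{\beta_1\omega_S}$.
\item Where $\max_i|\beta_i-\beta_1|\geq\delta$, we have $Z\geq e^{\Lambda\delta-2\Omega\beta_+}$. Take $\Lambda$ so large that (\ref{Mediant}) is close to $w_1/w_0$ in that region.
\item Take $K$ so large that $p_0/p_1$ is close to its limit on $B$.
\end{enumerate}
Then $\omega_S^{-1}\ln(p_0/p_1)$ has properties (a) and (b).

Finally attach $\ket g$ and $\ket e$. Spohn's theorem still applies. Extend the previous steady state by $p_g=e^{\beta_1\Omega'}p_0$ and $p_e=e^{\beta_1\Omega'}p_1$. The new links carry no current, so after normalization this is the new steady state. It has $p_g/p_e=p_0/p_1$, and (c) holds for large $\Omega'$ because $p_0+p_1$ was bounded below.

\section{The incoherent response}\label{AppInc}

We prove the statements on scalar cascades, beginning with Lemma~\ref{LemSmooth}(i). For an integer $m\geq1$ let $h=(\beta_+-\beta_-)/m^2$. The grid $G=(\beta_-+h\{0,\ldots,m^2-1\})^N$ equals $G_1+G_2$, where
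\[
G_1=(\beta_-+h\{0,\ldots,m-1\})^N,\qquad G_2=(mh\{0,\ldots,m-1\})^N .
\]
Every point of $B$ is within $\sqrt Nh$ of $G$.

We need local approximations with positive coefficients. Let $r=\lceil s\rceil-1$ and $q(z)=\sum_{|\alpha|\leq r}z^\alpha$, in multi-index notation. For $x\in G$, let $p_x(z)$ be the Taylor polynomial of degree $r$, at $z=(1,\ldots,1)$, of
\[
q(z)\,R(x+\lambda^{-1}\ln z),
\]
with the logarithm taken componentwise. At that point, the derivatives of the second factor of orders $1$ to $r$ are $O(1/\lambda)$. Hence $p_x\to R(x)q$ coefficientwise as $\lambda\to\infty$, uniformly in $x$ and $R$. Fix $\lambda$, depending only on $N,s,A'$, so that all coefficients of every $p_x$ are positive.

Put $z^{(x)}_i=e^{\lambda(\beta_i-x_i)}$. For $\beta\in B$, this vector ranges over a box inside a fixed compact subset of $(0,\infty)^N$, on which $1\leq q\leq C$. Taylor's theorem gives
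\begin{equation}\label{Local}
\left|\frac{p_x(z^{(x)})}{q(z^{(x)})}-R(\beta)\right|\leq C|\beta-x|^s .
\end{equation}
Now define
\begin{equation}\label{PQ}
P=\sum_{x\in G}e^{\kappa(2x\cdot\beta-|x|^2)}p_x(z^{(x)}),\qquad
Q=\sum_{x\in G}e^{\kappa(2x\cdot\beta-|x|^2)}q(z^{(x)}).
\end{equation}
The quotient $P/Q$ is an average of the local approximations, with weights proportional to $e^{-\kappa|\beta-x|^2}q(z^{(x)})$. Points with $|\beta-x|>2\sqrt Nh$ have total weight at most $C|G|e^{-3\kappa Nh^2}$. For large $\kappa$, (\ref{Local}) therefore gives $|P/Q-R|\leq Cm^{-2s}$.

Both sums in (\ref{PQ}) are positive combinations of exponentials whose exponents lie in $S+S'$, where $S=-2\kappa G_1$ and $S'=-2\kappa G_2-\lambda\{\alpha:|\alpha|\leq r\}$. By (R2) they have size at most $Cm^N$. Taking $m$ of order $\varepsilon^{-1/(2s)}$ proves Lemma~\ref{LemSmooth}(i).

For a continuous $R$, take $q=1$ and $p_x=R(x)$, and use uniform continuity in place of (\ref{Local}). For Lemma~\ref{LemBool}(i), make the same choice with $G=\{\beta_-,\beta_+\}^N$. Splitting the coordinates into two groups writes $G=G_1+G_2$ with $|G_1|,|G_2|\leq2^{\lceil N/2\rceil}$, and $P/Q\to R$ on $G$ as $\kappa\to\infty$.

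\section{The coherent response}\label{AppCoh}

Let $\theta_i=\pi(\beta_i-\beta_-)/(\beta_+-\beta_-)\in[0,\pi]$, and let $\mathbf e_i$ be the coordinate vectors of $\mathbb R^N$. Both remaining approximation results follow from one lemma.

\begin{lemma}\label{LemInterf}
Let $k_j=\lambda_j\mathbf e_{i_j}$ with $\lambda_j\in\mathbb Z$, for $j=1,\ldots,4\ell$. Put $\lambda_l^*=\max\{1,|\lambda_{4l-3}|,\ldots,|\lambda_{4l}|\}$. Let
\[
F=\sum_{b\in\{0,1\}^{4\ell}}c_b\cos\big(k(b)\cdot\theta+\phi_b\big),\qquad k(b)=\sum_jb_jk_j,
\]
where $c_b\geq0$ and $\sum_bc_b\leq W$ for some $W>0$. For every integer $n\geq C\ell$, there are cascades of size at most $Cn\sum_{l=1}^\ell2^l\sqrt{\lambda_l^*}$ such that
\[
|P/Q-2W-F|\leq CW\ell e^{-n/2}\quad\text{on }B .
\]
The constant $C$ is absolute.
\end{lemma}

\paragraph{A phase gate controlled by a temperature.}
Let $\Pi$ be a diagonal projector on a register and let $\lambda\geq0$ be an integer. Put $x=\lambda\theta_i$, $\xi_j=2\pi j/n$ and $U_j=e^{i\xi_j\Pi}$. Consider the CP map
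\begin{equation}\label{Gate}
Y\longmapsto\sqrt{\frac{2\pi}n}\sum_{j=-n}^{n(\lambda+1)-1}e^{-n(x-\xi_j)^2/2}\,U_jYU_j^\dagger .
\end{equation}
It multiplies the entry $Y_{uw}$ by a number $t_m$ that depends on $u,w$ only through $m=\Pi_{uu}-\Pi_{ww}\in\{0,\pm1\}$. The omitted indices have $|x-\xi_j|\geq2\pi$, so extending the sum to all $j\in\mathbb Z$ changes $t_m$ by $O(e^{-n/2})$. By Poisson summation, the extended sum equals $\sum_{j\in\mathbb Z}e^{-(m+nj)^2/(2n)}e^{i(m+nj)x}$. Its terms with $j\neq0$ contribute $O(e^{-n/2})$. Thus
\begin{equation}\label{Multiplier}
t_m=\chi^{|m|}e^{im\lambda\theta_i}\big(1+O(e^{-n/2})\big),\qquad\chi=e^{-1/(2n)}.
\end{equation}
For $\lambda<0$, we use $|\lambda|$ and $U_j^\dagger$ in (\ref{Gate}) and obtain (\ref{Multiplier}) again. We call this map the gate of frequency $\lambda\mathbf e_i$.

Up to the scalar factor $e^{-nx^2/2}$, the gate can be part of a cascade. After that factor is removed, the weight of the term $j$ is a positive constant times $e^{2\pi jx}$, and $x$ is affine in $\beta_i$. The unitary $U_j$ depends only on $j$ modulo $n$. Each residue class has $|\lambda|+2$ terms, whose exponents form an arithmetic progression. This progression lies in the sum of two sets with $\lceil\sqrt{|\lambda|+2}\,\rceil$ elements each. We apply (R2) and (R3) to each class, follow it by the corresponding unitary, and put the $n$ branches in parallel. The size is at most $Cn\sqrt{|\lambda|+1}$ times the dimension of the register. The removed scalar factors will be the same in $P$ and $Q$, so we suppress them.

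\paragraph{Two registers.}
Start with a flag qubit carrying the positive semidefinite matrix whose four entries are $1$. At stage $l=1,\ldots,\ell$, append a new qubit carrying the same matrix, and apply two gates:
\begin{itemize}
\item the gate of frequency $k_{4l-3}$, with $\Pi$ projecting on flag $0$ and new qubit $1$;
\item the gate of frequency $-k_{4l-2}$, with $\Pi$ projecting on flag $1$ and new qubit $1$.
\end{itemize}
Stage $l$ has size $O(n2^l\sqrt{\lambda_l^*})$. Write $|u|$ for the number of ones in a binary string $u$. By (\ref{Multiplier}), and up to factors $1+O(\ell e^{-n/2})$, the final matrix $Y$ has unit diagonal and
\begin{equation}\label{Entries}
Y_{0u,1u'}=\chi^{|u|+|u'|}\exp\Big(i\sum_l(u_lk_{4l-3}+u_l'k_{4l-2})\cdot\theta\Big),\qquad u,u'\in\{0,1\}^\ell .
\end{equation}
Construct $Y'$ in the same way from $k_{4l-1}$ and $k_{4l}$. Reversing the layers of this second construction, and replacing each CP map by its adjoint, gives the functional $X\mapsto\Tr[Y'X]$. For any fixed CP map $\Phi$ between the registers, $\Tr[Y'\Phi[Y]]$ is therefore a cascade of the size stated in the lemma.

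\paragraph{Interference.}
Split $b$ into four strings by $(u_l,u_l',w_l,w_l')=(b_{4l-3},\ldots,b_{4l})$, and define
\[
M_b=\Big(\frac{c_b}{2\chi^{|b|}}\Big)^{1/2}\Big(\ket{1w'}\bra{0u}+e^{-i\phi_b}\ket{0w}\bra{1u'}\Big).
\]
For $n\geq4\ell$ we have $\chi^{-|b|}\leq e^{1/2}<2$. Using (\ref{Entries}),
\begin{align*}
\Tr[Y'M_bYM_b^\dagger]&=\frac{c_b}{2\chi^{|b|}}\Big[Y_{0u,0u}Y'_{1w',1w'}+Y_{1u',1u'}Y'_{0w,0w}\\
&\hspace{24mm}+2\operatorname{Re}\big(e^{i\phi_b}Y_{0u,1u'}Y'_{0w,1w'}\big)\Big]\\
&=c_b\chi^{-|b|}+c_b\cos\big(k(b)\cdot\theta+\phi_b\big)+O(c_b\ell e^{-n/2}).
\end{align*}
Let $M_*=\ket{0\ldots0}\bra{0\ldots0}$. For $P$, take the map $\Phi$ whose Kraus operators are all the $M_b$ together with $(2W-\sum_bc_b\chi^{-|b|})^{1/2}M_*$. For $Q$, take the single Kraus operator $M_*$. Up to the common scalar factor,
\[
P=2W+F+O(W\ell e^{-n/2}),\qquad Q=1+O(\ell e^{-n/2}).
\]
Since $|F|\leq W$, both are positive when $n\geq C\ell$, and Lemma~\ref{LemInterf} follows.

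\paragraph{Binary data.}
Take $\ell=\lceil N/4\rceil$, with $k_j=\mathbf e_j$ for $j\leq N$ and $k_j=0$ otherwise. On $\theta\in\{0,\pi\}^N$, the functions $\cos(k\cdot\theta)$ with $k\in\{0,1\}^N$ form the orthonormal Walsh basis. By Parseval's identity and the Cauchy--Schwarz inequality, the moduli of the coefficients of $-y$ in this basis sum to at most $W=2^{N/2}$. Let $F$ be this expansion, with the signs absorbed in the phases. Lemma~\ref{LemInterf}, with $n$ a large constant multiple of $N$, gives error at most $1/2$ and size $O(N2^{N/4})$. This is Lemma~\ref{LemBool}(ii).

\paragraph{Smooth targets.}
By Whitney extension~\cite[Ch.~VI]{Stein} and a cutoff, $R$ extends to a real $2\pi$-periodic function of $\theta$ with $C^s$ norm at most $C$. We use two standard facts about such functions~\cite{Nikolskii}.
\begin{itemize}
\item Jackson's theorem gives a trigonometric polynomial, of degree at most $M$ in each variable, that is uniformly within $CM^{-s}$ of $R$.
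\item For even $M$, the de la Vall\'ee Poussin mean of $R$ is also within $CM^{-s}$ of $R$. It multiplies each Fourier coefficient $\hat R_k$ by a number in $[0,1]$, which is $1$ for $|k|_\infty\leq M/2$ and $0$ for $|k|_\infty\geq M$.
\end{itemize}
The first fact, Parseval's identity and the Cauchy--Schwarz inequality give Bernstein's estimate
\[
\sum_{M<|k|_\infty\leq2M}|\hat R_k|\leq CM^{N/2-s}.
\]
Since $s>N/2$, there is an $M_0$, independent of $R$ and $\varepsilon$, such that $\sum_{|k|_\infty>M_0}|\hat R_k|\leq W$, where $W=1/(6A')$.

Let $M=2^\mu\geq2M_0$, with $\mu+1$ divisible by four. Write the de la Vall\'ee Poussin mean as
\[
(R_0-2W)+(2W+F),
\]
where $R_0$ contains the frequencies $|k|_\infty\leq M_0$ and $F$ contains the rest. We approximate the two brackets separately.

The first bracket is at least $1/A'-3W=1/(2A')$ on $B$, because $|R-R_0|\leq W$. Its degree and coefficients are bounded, so its $C^{2s}$ norm is bounded. Lemma~\ref{LemSmooth}(i) with smoothness $2s$ approximates it within $M^{-s}$ at size $O(M^{N/4})$.

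For the second bracket, write $F=\sum_k|\hat F_k|\cos(k\cdot\theta+\arg\hat F_k)$, where $\sum_k|\hat F_k|\leq W$. In each coordinate take the $\mu+1$ frequencies $-2^\mu,2^{\mu-1},\ldots,2,1$. Their subset sums give each integer in $[-M,M-1]$ exactly once. Thus $F$ has the form required by Lemma~\ref{LemInterf}, with $4\ell=N(\mu+1)$. List the $4\ell$ frequencies in order of decreasing modulus, so that the expensive gates act while the register is small. Then
\[
\lambda_l^*=2^{\mu-\lfloor4(l-1)/N\rfloor}\leq2^{4(\ell-l+1)/N}.
\]
Since $N\geq2$, it follows that $2^l\sqrt{\lambda_l^*}\leq2^{\ell+1}=2(2M)^{N/4}$. Lemma~\ref{LemInterf}, with $n$ a large constant multiple of $\mu+1$, gives error at most $M^{-s}$ and size $O(M^{N/4}\ln^2M)$.

The sum of the two quotients is $(P_1Q_2+P_2Q_1)/(Q_1Q_2)$. By (R1), its numerator and denominator have size $O(M^{N/4}\ln^2M)$, and it is within $CM^{-s}$ of $R$. Consecutive admissible values of $M$ differ by a factor of $16$, so we can take $M$ of order $\varepsilon^{-1/s}$. This proves Lemma~\ref{LemSmooth}(ii).

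\section{The minimal number of levels}\label{AppLower}

For an integer $M\geq1$, let $h=(\beta_+-\beta_-)/M$. Let $G$ be the set of non-equilibrium points of the grid $(\beta_-+h\{0,\ldots,M\})^N$. It has $m=(M+1)^N-(M+1)\geq M^N$ points. Fix any function $\tau:G\to\mathbb R$.

\begin{lemma}\label{LemCount}
If classifiers with at most $d$ levels produce all $2^m$ strict sign patterns of $\beta_S-\tau$ on $G$, then $m\leq CN^2d^4\ln(M+1)$. If incoherent classifiers do so, then $m\leq CN^2d^2\ln(M+1)$. The constant $C$ is absolute.
\end{lemma}

To prove this, choose an eigenbasis that begins with $\ket g,\ket e$, and denote the energies by $E_a$. For an incoherent classifier, use the basis in its definition. There are at most $d^{d+1}$ choices for the dimension and for the ordering of the energies, ties included. Fix one choice. We describe the classifier by the Hermitian matrix $H+V$, the numbers $y_a=e^{-\beta_-E_a}$ and $z_a=e^{-hE_a}$, and the Hermitian matrices
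\[
C^{(i)}_{ab,a'b'}=\sum_{k:\,i_k=i}\Gamma_k(L_k)_{ab}\overline{(L_k)_{a'b'}},\qquad E_b>E_a,\quad E_{b'}>E_{a'}.
\]
These are at most $p=2Nd^4$ real parameters, however many jump operators there are. In the incoherent case the matrices $C^{(i)}$ are diagonal, and $p=2Nd^2$ suffices.

The entry $(L_k)_{ab}$ vanishes unless $\omega_k=E_b-E_a$. At a grid point with $\beta_i=\beta_-+j_ih$, the generator is therefore linear in $H+V$ and in the real and imaginary parts of the $C^{(i)}$, with coefficients affine in the numbers
\[
\nb_i(E_b-E_a)=\frac{y_bz_b^{j_i}}{y_az_a^{j_i}-y_bz_b^{j_i}} .
\]
Let $\Delta>0$ be the product of these denominators, of which there are at most $Nd^2/2$. On the real space of Hermitian matrices define
\[
\mathcal A[\varrho]=\Delta\,\mathcal L_\beta[\varrho]+(\Tr\varrho)I .
\]
Its matrix entries are given by real polynomials of degree at most $2Nd^2M$ in the parameters.

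If $\mathcal A[\varrho]=0$, taking the trace gives $\Tr\varrho=0$, and hence $\mathcal L_\beta[\varrho]=0$. The kernel of $\mathcal L_\beta$ is spanned by a state, so $\varrho=0$. Thus $\mathcal A$ is invertible, and the steady state is $\mathcal A^{-1}[I]$. By Cramer's rule,
\[
(\det\mathcal A)^2\big(p_g-e^{\omega_S\tau(\beta)}p_e\big)
\]
is a polynomial of degree at most $q=4Nd^4M$ in the parameters. It has the sign of $\beta_S-\tau$.

Warren's theorem~\cite{Warren} states that $m\geq p$ real polynomials of degree at most $q$ in $p$ variables take at most $(4eqm/p)^p$ strict sign patterns. If $m<p$, the lemma is immediate. Otherwise $d+1\leq p\leq m$ and $q\leq p^2M\leq m^3$, so that
\[
2^m\leq d^{d+1}(4eqm/p)^p\leq(4em^5)^p .
\]
Hence $m\leq Cp\ln m\leq CpN\ln(M+1)$, which proves the lemma.

Taking $M=1$ and $\tau=\beta_*$ gives $m=2^N-2$ and the lower bounds of Theorem~\ref{ThmBool}.

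For Theorem~\ref{ThmSmooth}, let $\psi$ be a smooth function supported in $(-1/2,1/2)^N$ with $\psi(0)=1$. For signs $\zeta_x=\pm1$, put
\[
f(\beta)=\beta_1+c_0h^s\sum_{x\in G}\zeta_x\,\psi\Big(\frac{\beta-x}h\Big).
\]
The bumps have disjoint supports. Each $x\in G$ has two coordinates that differ by at least $h$, so no support contains an equilibrium input. For a small $c_0>0$, independent of $M$ and of the signs, we therefore have $f\in\mathcal F_s$. If $\varepsilon<c_0h^s$, responses within $\varepsilon$ of these functions produce every strict sign pattern of $\beta_S-\beta_1$ on $G$. This condition allows $M$ of order $\varepsilon^{-1/s}$. Lemma~\ref{LemCount} with $\tau=\beta_1$ then gives the lower bounds in (\ref{SmoothInc}) and (\ref{SmoothQ}).

\end{document}
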